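\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition,name=Algorithm]{algo}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\setmst}{\textup{\textsc{Set of Degrees MST}}}
\newcommand{\elst}{\textup{\textsc{Exact Leaf Spanning Tree}}}
\DeclareMathOperator{\lab}{lab}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\quad}
\newcommand{\problembox}[3]{\begin{center}\fbox{\parbox{0.94\textwidth}{%
#1\\[2pt]\textbf{Input:} #2\\\textbf{Question:} #3}}\end{center}}

\title{Degree-Constrained Spanning Trees and Clique-Width:\\
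A Short Algebraic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding a spanning tree in which the degree of each
vertex comes from a list attached to that vertex. Bojikian, Firbas, Ganian,
Hoang and Szil\'agyi [ICALP 2026] solved it in deterministic time
$n^{\bigoh(k)}$ on unweighted $n$-vertex graphs given with a clique-width or
NLC-decomposition using $k$ labels. Their proof develops a theory of equivalent
partial solutions and a series of procedures for compressing them. We give a
self-contained proof of about two pages that needs neither. We write the
matrix-tree theorem in anticommuting variables and observe that a label class
interacts with the rest of the graph through only four sums. Each step of the
dynamic program then amounts to multiplying polynomials in $8k$ variables. The
same algorithm counts the solutions, and it also yields the $n^{\bigoh(k)}$
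bound for \elst, for which Bojikian et al.\ gave a separate construction.
\end{abstract}

\section{Introduction}\label{sec:intro}

Spanning trees are easy to find and, by Kirchhoff's matrix-tree theorem, easy
to count. Both tasks become hard once we restrict the degrees in the tree: a
spanning tree of maximum degree two is a Hamiltonian path. In this article we
consider the unweighted \setmst\ problem, in which each vertex $v$ of a graph
$G$ has a set $D(v)$ of permitted degrees. Upper bounds on the degrees
(\textsc{Bounded Degree MST}) and exact degrees (\textsc{Specified Degree MST})
are special cases. We are interested in graphs that may be dense, but come with
a decomposition witnessing that their clique-width is at most $k$.

The model problem in this setting is \textsc{Hamiltonian Cycle}. Espelage,
Gurski and Wanke~\cite{EGW01} solved it in time $n^{\bigoh(k^2)}$, and
Bergougnoux, Kant\'e and Kwon~\cite{BKK20} improved this to $n^{\bigoh(k)}$. By
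a result of Fomin et al.~\cite{FGLSZ19}, the exponent cannot be lowered to
$o(k)$ under the Exponential Time Hypothesis. Bojikian, Firbas, Ganian, Hoang
and Szil\'agyi~\cite{BFGHS26} then extended the $n^{\bigoh(k)}$ bound to
\setmst. This theorem, the first main result of their paper, is our subject.
They also obtained bounds for treewidth, pathwidth and cutwidth, and later
studied treedepth and related parameters~\cite{BFGHS26b}; we do not revisit
those results.

The only earlier proof of the theorem that we know is the one
in~\cite{BFGHS26}. It describes a partial solution by a multiset of vectors,
one per component. As there are too many such multisets, it proves exchange
lemmas that move degree requirements between components, and schedules the
exchanges through four nested procedures. Join nodes require a further analysis
of three types of edges and a reduction to \textsc{Bipartite $b$-Matching}.

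\para{Contributions.}
We prove the theorem without storing or comparing partial solutions
(Theorem~\ref{thm:main}). The argument consists of one identity for spanning
trees and one for join nodes. Both are proved below from the sign rule for
anticommuting variables, and no external theorem or subroutine is used. The
algorithm remains deterministic, and it additionally counts the solutions. On
different input values it solves \elst\ (Theorem~\ref{thm:leaf}), which is the
other clique-width result of~\cite{BFGHS26}. Table~\ref{tbl:compare} compares
the two proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
Task & Bojikian et al.~\cite{BFGHS26} & This article\\
\hline
Connectivity & equivalence of patterns, exchange lemmas
  & Lemma~\ref{lem:trees}\\
Table size & four reduction procedures
  & a degree count (Obs.~\ref{obs:small})\\
Join nodes & three edge types, $b$-matching
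  & polynomial multiplication\\
Exact leaves & a second dynamic program
  & the same dynamic program
\end{tabular}
\caption{How the two proofs handle each part of the problem.}
\label{tbl:compare}
\end{table}

The ingredients have a history. Lemma~\ref{lem:trees} is the known Grassmann
form of the matrix-tree theorem, and its proof follows the standard one; see
Abdesselam~\cite{Abd04} and Caracciolo et al.~\cite{CJSSS04,CSS07}. Bodlaender
et al.~\cite{BCKN15} used the matrix-tree theorem to obtain deterministic
algorithms for connectivity problems parameterized by treewidth, and
W{\l}odarczyk~\cite{Wlo19} sped these up using Clifford algebras. Exploiting
low rank by expanding a polynomial in a few linear forms goes back at least to
Barvinok's algorithm for permanents of bounded rank~\cite{Bar96}. Recently,
Anwar~\cite{Anw26} used commuting and exterior variables attached to low-rank
cuts to evaluate permanents and related sums over permutations. For counting on
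graphs of bounded clique-width, see also Makowsky et al.~\cite{MRAG06}. What we
add is the observation that a label class enters the matrix-tree formula
through only four sums, even when all degrees are tracked, and that this is
enough to prove the theorems of~\cite{BFGHS26}.

\para{Paper Organization.}
Section~\ref{sec:overview} explains the idea and states the results, and
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:cw} contains the
proof of the main theorem. Section~\ref{sec:leaf} treats \elst.

\section{Technical Overview}\label{sec:overview}

\para{Setup.}
Each vertex $v$ receives an ordinary variable $t_v$, whose exponent records its
degree, and two anticommuting variables $\xi_v,\eta_v$. Each edge $uv$ receives
the term
\[
  \ell_{uv}=t_ut_v(\xi_u-\xi_v)(\eta_u-\eta_v).
\]
The product of these terms around any cycle is zero. As a result, the number of
solutions is a sum of coefficients of $\xi_r\eta_r\prod_{e\in E}(1+\ell_e)$,
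where $r$ is any vertex. This polynomial has $3n$ variables, so we cannot
afford to expand it.

\para{Label Sums.}
A join adds edges in complete bipartite blocks between label classes. The sum
of $\ell_{uv}$ over such a block depends on each of the two classes only
through
\[
  \sum_v t_v,\qquad \sum_v t_v\xi_v,\qquad \sum_v t_v\eta_v,\qquad
  \sum_v t_v\xi_v\eta_v,
\]
where $v$ ranges over the class. Since $\ell_e^2=0$, we have
$\prod_e(1+\ell_e)=\exp(\sum_e\ell_e)$, so the product over the new edges is
also a polynomial in these sums.

\para{The Algorithm.}
At each node we store one integer for every monomial of degree at most $n^2$ in
its $4k$ label sums. At a join we rewrite each such monomial, times the product
over the new edges, in terms of the label sums of the two children, and look up
the resulting terms in their tables. This gives the theorem of Bojikian et
al.~\cite{BFGHS26}, together with its counting version.

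\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $(G,D)$ be an $n$-vertex instance of unweighted \setmst, given with an
NLC-decomposition of $G$ using $k$ labels. In deterministic time
$n^{\bigoh(k)}$ one can decide whether $(G,D)$ has a solution, count the
solutions, and output one if it exists.
\end{restatable}

\para{Exact Leaf Spanning Tree.}
The algorithm allows a weight for each degree at each vertex. Giving degree one
a special weight and interpolating yields our second result.

\begin{restatable}{theorem}{leafthm}\label{thm:leaf}
Let $G$ be an $n$-vertex graph, given with an NLC-decomposition using $k$
labels, and let $L$ be an integer. The spanning trees of $G$ with exactly $L$
leaves can be counted in deterministic time $n^{\bigoh(k)}$.
\end{restatable}

\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$ and $[k]_0=[k]\cup\{0\}$. The sum of the entries
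of a vector $m$ of non-negative integers is denoted by $|m|$. Graphs are finite
and simple.

\problembox{\textsc{(Unweighted)} \setmst}
{A graph $G=(V,E)$ and a set $D(v)\subseteq\Nz$ for each $v\in V$.}
{Is there a \emph{solution}, that is, a spanning tree $F$ of $G$ with
$\deg_F(v)\in D(v)$ for all $v\in V$?}

\para{NLC-Decompositions.}
An \emph{NLC-decomposition} of $G$ using $k$ labels~\cite{Wan94} is a rooted
binary tree in which every node $x$ carries a graph $G_x=(V_x,E_x)$ and a
labeling $\lab_x\colon V_x\to[k]$. The root carries $G$, and every leaf carries
a single vertex. An inner node $x$, or \emph{join node}, has two children $y,z$
and comes with a relation $\alpha\subseteq[k]^2$ and a map
$\beta\colon[k]\to[k]$. Its graph $G_x=G_y\oplus_\alpha^\beta G_z$ arises from
the disjoint union of $G_y$ and $G_z$ in two steps. First we add all edges $uv$
with $u\in V_y$, $v\in V_z$ and $(\lab_y(u),\lab_z(v))\in\alpha$. Then we
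replace every label $j$ by $\beta(j)$. The tree has $2|V|-1$ nodes. A
clique-width expression can be converted in polynomial time into an
NLC-decomposition with the same number of labels~\cite{Joh98}, so our results
apply to such expressions as well.

\para{Anticommuting Variables.}
We use polynomials with rational coefficients in which each variable is
declared \emph{even} or \emph{odd}. Even variables commute with everything. Odd
variables $\theta,\theta'$ satisfy $\theta\theta'=-\theta'\theta$ and
$\theta^2=0$. (Formally, this is the exterior algebra on the odd variables over
the polynomial ring in the even ones.) Once an order of the variables is fixed,
the ordered monomials without a repeated odd variable form a basis. To multiply
two monomials, we concatenate and sort them, and change the sign whenever two
odd variables are swapped.

A polynomial is \emph{even} (\emph{odd}) if each of its monomials contains an
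even (odd) number of odd variables. By the sign rule, even polynomials commute
with everything, while odd polynomials anticommute with each other and hence
square to zero. They thus obey the same rules as variables. In particular,
\emph{an identity remains true when each variable is replaced by a polynomial
of the same parity}.

\section{The Clique-Width Upper Bound}\label{sec:cw}

In this section we prove the main theorem.

\mainthm*

Fix $G=(V,E)$ and its decomposition. We may assume $n\geq2$. It costs nothing
to replace the sets $D(v)$ by weights, so suppose that each vertex $v$ has a
function $h_v\colon\Nz\to[n]_0$ with $h_v(\delta)=0$ for $\delta\geq n$. We
will compute
\[
  Z=\sum_{F\text{ spanning tree of }G}\ \prod_{v\in V}h_v(\deg_F(v)).
\]
When $h_v$ is the indicator function of $D(v)\cap[n-1]_0$, this is the number
of solutions.

\subsection{Spanning Trees and Coefficients}

For every $v\in V$ we take an even variable $t_v$ and odd variables
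$\xi_v,\eta_v$, consecutive in this order. For $v\in V$ and $uv\in E$, let
\[
  \omega_v=\xi_v\eta_v,\qquad
  \ell_{uv}=\ell_{vu}=t_ut_v(\xi_u-\xi_v)(\eta_u-\eta_v).
\]
These polynomials are even and square to zero. Fix a vertex $r\in V$.

\begin{definition}
For a node $x$, let $P_x=\omega_r\prod_{e\in E_x}(1+\ell_e)$ if $r\in V_x$, and
$P_x=\prod_{e\in E_x}(1+\ell_e)$ otherwise. Let $\Lambda_x$ be the linear map
on polynomials in the variables of $V_x$ that satisfies
\[
  \Lambda_x\Big(\prod_{v\in V_x}t_v^{\delta_v}\omega_v\Big)
  =\prod_{v\in V_x}h_v(\delta_v)
\]
for all exponents $\delta_v\in\Nz$, and is zero on every monomial that misses
an odd variable of $V_x$.
\end{definition}

If $x$ has children $y,z$, and $f,g$ are polynomials in the variables of $V_y$
and $V_z$, respectively, then
\begin{equation}\label{eq:product}
  \Lambda_x(fg)=\Lambda_y(f)\,\Lambda_z(g).
\end{equation}
It suffices to check this for monomials $f,g$. If an odd variable is missing,
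both sides are zero. Otherwise $f$ and $g$ are products of the commuting
factors $t_v^{\delta_v}\omega_v$, and both sides equal
$\prod_{v\in V_x}h_v(\delta_v)$.

\begin{lemma}[Matrix-tree theorem, cf.~\cite{Abd04,CJSSS04}]\label{lem:trees}
If $x$ is the root of the decomposition, then $\Lambda_x(P_x)=Z$.
\end{lemma}

\begin{proof}
We have $P_x=\sum_{F\subseteq E}\omega_r\prod_{e\in F}\ell_e$. Every monomial
in the summand of $F$ has $2|F|+2$ odd variables, and $\Lambda_x$ requires all
$2n$ of them. Hence only sets with $|F|=n-1$ contribute.

Suppose that $F$ contains a cycle. The differences $\xi_u-\xi_v$ along this
cycle add up to zero, so we can replace one of them by minus the sum of the
others. Each resulting term has a repeated odd factor, so the summand of $F$ is
zero.

Otherwise $F$ is a spanning tree. From $\omega_u\xi_u=\omega_u\eta_u=0$ we get
$\omega_u\ell_{uv}=t_ut_v\,\omega_u\omega_v$. We grow $F$ from $r$ one edge at
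a time and apply this identity to each new edge $uv$, with $u$ the endpoint
already reached. This gives
$\omega_r\prod_{e\in F}\ell_e=\prod_{v\in V}t_v^{\deg_F(v)}\omega_v$, which
$\Lambda_x$ maps to $\prod_{v\in V}h_v(\deg_F(v))$.
\end{proof}

\subsection{Label Sums and Records}

We now define what the algorithm stores.

\begin{definition}\label{def:record}
For a node $x$ and a label $i\in[k]$, let
\[
  s_{x,i}=(a_{x,i},\,b_{x,i},\,c_{x,i},\,d_{x,i})
  =\sum_{v\in V_x,\ \lab_x(v)=i}(t_v,\ t_v\xi_v,\ t_v\eta_v,\ t_v\omega_v).
\]
We call the $4k$ polynomials $a_{x,1},b_{x,1},\dots,d_{x,k}$ the \emph{label
sums} of $x$. The $a$'s and $d$'s are even, and the $b$'s and $c$'s are odd.
For $m\in\Nz^{4k}$, let
$s_x^m=a_{x,1}^{m_1}b_{x,1}^{m_2}\cdots d_{x,k}^{m_{4k}}$, where every zeroth
power is $1$. The \emph{record} of $x$ is the table of integers
\[
  T_x[m]=\Lambda_x(P_x\,s_x^m).
\]
\end{definition}

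\begin{observation}\label{obs:small}
If $|m|>n^2$, then $T_x[m]=0$.
\end{observation}

\begin{proof}
Each monomial of $P_xs_x^m$ has degree at least $|m|$ in the variables $t_v$.
So some $t_v$ has an exponent $\delta>n$, and $h_v(\delta)=0$.
\end{proof}

The next lemma expresses a join through the label sums of the children.

\begin{lemma}\label{lem:join}
Let $G_x=G_y\oplus_\alpha^\beta G_z$, and let
\begin{equation}\label{eq:Q}
  Q=\sum_{(i,j)\in\alpha}
  \big(d_{y,i}\,a_{z,j}-b_{y,i}\,c_{z,j}+c_{y,i}\,b_{z,j}
       +a_{y,i}\,d_{z,j}\big).
\end{equation}
Then
\begin{align}
  s_{x,i}&=\sum_{j\in\beta^{-1}(i)}(s_{y,j}+s_{z,j})
    \quad\text{for all $i\in[k]$, and}\label{eq:relabel}\\
  P_x&=P_y\,P_z\sum_{\nu=0}^{n}\frac{Q^\nu}{\nu!}.\label{eq:edges}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:relabel} restates the relabeling step.
For~\eqref{eq:edges}, let $C$ be the set of edges added at $x$, so that
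$P_x=P_yP_z\prod_{e\in C}(1+\ell_e)$. Multiplying out gives
\[
  \ell_{uv}=t_ut_v(\omega_u-\xi_u\eta_v+\eta_u\xi_v+\omega_v).
\]
Summing this over all $u\in V_y$ of label $i$ and all $v\in V_z$ of label $j$
yields the summand of $(i,j)$ in~\eqref{eq:Q}. Hence $Q=\sum_{e\in C}\ell_e$.
The $\ell_e$ commute and square to zero, so $Q^\nu/\nu!$ is the sum of
$\prod_{e\in F}\ell_e$ over all $F\subseteq C$ of size $\nu$. It vanishes for
$\nu>n$, as there are only $2n$ odd variables. Therefore
$\prod_{e\in C}(1+\ell_e)=\sum_{\nu=0}^nQ^\nu/\nu!$.
\end{proof}

\subsection{The Algorithm}

\begin{algo}\label{alg:main}
Process the nodes $x$ bottom-up, and compute $T_x[m]$ for all $m\in\Nz^{4k}$
with $|m|\leq n^2$. All other entries are read as zero.
\begin{itemize}
\item If $x$ is a leaf, then $P_xs_x^m$ is zero or a single monomial. Evaluate
$\Lambda_x$ on it directly.
\item If $x$ has children $y,z$, regard their $8k$ label sums as formal
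variables of the respective parities. Using~\eqref{eq:Q}
and~\eqref{eq:relabel}, multiply out
\begin{equation}\label{eq:expand}
  \Big(\sum_{\nu=0}^{n}\frac{Q^\nu}{\nu!}\Big)\,s_x^m
  =\sum_{p,q\in\Nz^{4k}}\gamma_{p,q}\;s_y^p\,s_z^q
\end{equation}
to find the coefficients $\gamma_{p,q}\in\mathbb{Q}$. Set
$T_x[m]=\sum_{p,q}\gamma_{p,q}\,T_y[p]\,T_z[q]$.
\end{itemize}
At the root $x$, output $T_x[\mathbf{0}]$.
\end{algo}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} outputs $Z$.
\end{lemma}

\begin{proof}
We check that the records of Definition~\ref{def:record} satisfy the rules of
the algorithm. This is immediate at leaves, and the omitted entries are zero by
Observation~\ref{obs:small}. At a join, the formal identity~\eqref{eq:expand}
remains true for the actual label sums, since they have the same parities as
the variables. We multiply it by $P_yP_z$. By~\eqref{eq:edges}, and because
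$P_z$ is even, we obtain
\[
  P_x\,s_x^m=\sum_{p,q}\gamma_{p,q}\,(P_y\,s_y^p)\,(P_z\,s_z^q).
\]
Applying $\Lambda_x$ and using~\eqref{eq:product} gives
$T_x[m]=\sum_{p,q}\gamma_{p,q}T_y[p]T_z[q]$. At the root we have
$T_x[\mathbf{0}]=\Lambda_x(P_x)=Z$ by Lemma~\ref{lem:trees}.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} uses $n^{\bigoh(k)}$ bit operations.
\end{lemma}

\begin{proof}
Each of the $2n-1$ nodes has at most $(n^2+1)^{4k}$ entries. For one entry, the
expansion~\eqref{eq:expand} takes $\bigoh(n^2)$ additions and multiplications
of polynomials of degree at most $n^2+2n$ in $8k$ variables. Such a polynomial
has at most $(n+1)^{16k}$ monomials, so term-by-term multiplication takes
$n^{\bigoh(k)}$ arithmetic operations.

It remains to bound the numbers. The sum of the absolute values of the
coefficients of a polynomial is submultiplicative. It is at most $4k^2$ for the
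formal polynomial $Q$, and at most $2k$ for each component
of~\eqref{eq:relabel}. If we scale~\eqref{eq:expand} by $n!$, all coefficients
that arise are therefore integers of absolute value at most
$(n+1)!\,(4k^2)^n(2k)^{n^2}$. In the vertex variables, each factor $1+\ell_e$
has five terms and each label sum has at most $n$, all with coefficients
$\pm1$. Since $\Lambda_x$ maps each monomial into $[n^n]_0$, we get
$|T_x[m]|\leq 5^{|E|}\,n^{n^2}\,n^n$. Hence all numbers have bit length
polynomial in $n$ and $k$.
\end{proof}

The main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h_v$ be the indicator function of $D(v)\cap[n-1]_0$. By
Lemmas~\ref{lem:correct} and~\ref{lem:time}, we obtain the number $Z$ of
solutions in time $n^{\bigoh(k)}$. We accept if and only if $Z>0$.

To output a solution, we remove its leaves one at a time. An instance with at
least two vertices has a solution if and only if there is an edge $uv$ with
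$1\in D(v)$ such that $G-v$ has a solution after $D(u)$ is replaced by
$\{\delta-1:\delta\in D(u),\ \delta\geq1\}$. We test all choices of $(u,v)$,
output a successful edge, and continue with the smaller instance. A single
vertex $v$ is feasible if and only if $0\in D(v)$. To decompose $G-v$, we
delete the leaf of $v$, replace its parent by its sibling, and compose the
sibling's relabeling map (or label) with the parent's map $\beta$. In total we
run the algorithm $\bigoh(n^3)$ times.
\end{proof}

\section{Exact Leaf Spanning Tree}\label{sec:leaf}

The \elst\ problem asks whether a graph has a spanning tree with a given number
$L$ of leaves. We solve its counting version.

\leafthm*

\begin{proof}
Again we may assume $n\geq2$. Let $N_j$ be the number of spanning trees with
exactly $j$ leaves. For $\lambda\in[n]_0$, give every vertex $v$ the weights
$h_v(1)=\lambda$ and $h_v(\delta)=1$ for all other $\delta\in[n-1]_0$. Then
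$Z=\sum_{j=0}^nN_j\lambda^j$. By Lemmas~\ref{lem:correct} and~\ref{lem:time},
we can evaluate this polynomial at all $n+1$ values of $\lambda$ in time
$n^{\bigoh(k)}$. Interpolation recovers every $N_j$.
\end{proof}

\section{Concluding Remarks}

Both clique-width theorems of~\cite{BFGHS26} follow from a single recurrence.
The degree constraints enter only at the leaves of the decomposition, and
cycles are eliminated by the sign rule. We have not tried to optimize the
constant in the exponent. It would be interesting to determine its best value
under the Strong Exponential Time Hypothesis, and to know whether it is the
same for deciding and for counting.

\end{document}
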